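\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newcommand{\norm}[1]{\Vert #1\Vert}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\wh}{\widehat}
\newcommand{\ol}{\overline}
\newcommand{\triv}{\mathbf 1}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\Irr}{\operatorname{Irr}}
\newcommand{\Conj}{\operatorname{Conj}}
\newcommand{\ASS}{\operatorname{ass}}
\newcommand{\cp}{\operatorname{cp}}
\newcommand{\AMZA}{\operatorname{AM}_{\rm ZA}}
\renewcommand{\labelenumi}{{\rm(\roman{enumi})}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{known}{Theorem}
\renewcommand{\theknown}{\Alph{known}}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{eg}[thm]{Example}
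\newtheorem{qn}{Question}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\title{A sharp gap theorem for central idempotent measures\\ on a locally compact group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Saeki showed in 1968 that an idempotent measure on an abelian group cannot have norm strictly between $1$ and $(1+\sqrt2)/2$. For central idempotents on non-abelian compact groups, Rider obtained a gap in 1973, with the much smaller constant $301/300$.

We show that Saeki's constant, which is best possible, is valid for central idempotent measures on every locally compact group. We also determine all such measures of norm less than $4/3$. Both results rest on a bound for the rank of a central idempotent of norm less than $\sqrt2$. A related argument shows that the central Fourier algebra of a finite non-abelian group has amenability constant at least $7/4$, with equality exactly when the centre has index~$4$.
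\end{abstract}

\tableofcontents

\section{Introduction}

Given a locally compact group $G$, let $M(G)$ be the convolution algebra of complex Radon measures on $G$, with the total variation norm. By a \emph{central idempotent} on $G$ we mean an element $\mu$ of the centre of $M(G)$ such that $\mu*\mu=\mu$. For instance, if $G$ is compact with normalized Haar measure $m_G$, then each finite set $E$ of irreducible characters gives a central idempotent
\begin{equation}\label{eq:basic}
\mu=\Bigl(\sum_{\chi\in E}\chi(e)\chi\Bigr)m_G,
\qquad
\norm{\mu}=\int_G\Bigl|\sum_{\chi\in E}\chi(e)\chi\Bigr|\,dm_G .
\end{equation}
When $G$ is finite, these are all the central idempotents of $\mathbb CG$, and the norm is the $\ell^1$-norm.

A non-zero idempotent has norm at least $1$. By a theorem of F.~P.~Greenleaf~\cite{Greenleaf}, those of norm $1$ are the measures $\lambda m_K$, where $K$ is a compact subgroup and $\lambda$ is a linear character of $K$. On abelian groups all idempotents were described by P.~J.~Cohen~\cite{Cohen}, and those of small norm are known explicitly.

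\begin{known}[Saeki \cite{Saeki1,Saeki2}; Mudge--Pham {\cite[Theorem 3.4]{MP}}]\label{t:abelian}
Let $\mu$ be an idempotent measure on a locally compact abelian group, with $\norm\mu>1$.
\begin{enumerate}
\item We have $\norm\mu\ge(1+\sqrt2)/2$.
\item If $\norm\mu<4/3$, then $\mu=(\lambda_1+\lambda_2)m_H$ for some compact subgroup $H$ and distinct characters $\lambda_1,\lambda_2$ of $H$.
\end{enumerate}
\end{known}

Saeki proved (ii) for norms below $(1+\sqrt{17})/4$, and Mudge and Pham reached the optimal value $4/3$. Much less has been known for non-abelian groups. The basic result is due to D.~Rider, who needed it in his work on extending Cohen's theorem to compact groups.

\begin{known}[Rider {\cite[Lemma 5.2]{Rider}}]\label{t:rider}
Let $G$ be compact and let $\mu$ be as in \eqref{eq:basic}. If $\norm\mu>1$, then $\norm\mu\ge 301/300$.
\end{known}

Our aim is to find the best constant in Theorem~\ref{t:rider}, and to identify the idempotents which attain it or come close to it.

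\begin{rem}
Azimifard, Samei and Spronk~\cite{AzSaSp} applied Theorem~\ref{t:rider} to one particular idempotent, whose norm is the ZL-amenability constant of a finite group. For that idempotent Y.~Choi~\cite{Choi} found the sharp bound $7/4$, by an argument which avoids Rider's theorem and says nothing about other idempotents. A footnote in \cite{Choi} reports unpublished calculations replacing $1/300$ by $1/80$, and we know of no further improvement, even for finite groups. It is remarked in \cite{ACS} that Rider's technique is unlikely to get near $11/10$.

The proofs of Theorem~\ref{t:abelian} test $\mu$ against trigonometric polynomials built from short progressions in the dual group. They do not carry over directly, because a tensor product of irreducible representations can have some constituents on which $\mu$ acts as $1$ and others on which it acts as $0$.
\end{rem}

We show that neither commutativity nor compactness affects the size of the gap.

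\begin{thm}\label{t:gap}
Let $\mu$ be a central idempotent on a locally compact group. If $\norm\mu>1$, then $\norm\mu\ge(1+\sqrt2)/2$.
\end{thm}

The second part of Theorem~\ref{t:abelian} also extends in full. Put $N_\infty=4/\pi$, and for integers $q\ge2$ put
\[
N_q=\frac{2}{q\tan(\pi/2q)}\quad(q\text{ even}),
\qquad
N_q=\frac{2}{q\sin(\pi/2q)}\quad(q\text{ odd}).
\]

\begin{thm}\label{t:classify}
Let $G$ be a locally compact group. The non-zero central idempotents on $G$ of norm less than $4/3$ are precisely the following measures, where $K$ runs over the compact normal subgroups of $G$:
\begin{enumerate}
\item $\lambda m_K$, where $\lambda$ is a $G$-invariant linear character of $K$;
\item $(\lambda_1+\lambda_2)m_K$, where $\{\lambda_1,\lambda_2\}$ is a $G$-invariant set of linear characters of $K$, and $\lambda_1\ol{\lambda_2}$ has order $q\in\{4,5,\dots,\infty\}$.
\end{enumerate}
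The norm is $1$ in case {\rm(i)} and $N_q$ in case {\rm(ii)}.
\end{thm}

\begin{rem}
Both theorems are sharp. The value $N_4=(1+\sqrt2)/2$ is attained, for example, by a minimal central idempotent of the dihedral group of order $16$ (Example~\ref{eg:dihedral}). At norm $4/3$ there are idempotents which need three characters (Example~\ref{eg:endpoint}).
\end{rem}

The plan of the proof resembles that of \cite{Choi}. There, one first reduces to a group with no superfluous normal subgroups. In the main case, that of trivial centre, one then studies an average over conjugacy classes whose weights come from Schur orthogonality. The identity class is the only exceptional term; it is split off, and all the other terms are bounded uniformly.

Our argument works on the dual side. The reduction is to the subgroup generated by the support of $\mu$, the average is over irreducible representations, and the exceptional term is the trivial representation. The quantity we average is the Fourier transform of the positive measure $|\mu|*|\mu|-|\mu|$. No structure theory for finite, compact or Lie groups is needed.

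\subsection*{Organization of the paper}
Section~\ref{s:prelim} fixes notation and makes the reduction. Section~\ref{s:rank} contains the main estimate, Theorem~\ref{t:rank}: a central idempotent of norm less than $\sqrt2$ is a trigonometric polynomial on a compact subgroup, with an explicitly bounded number of terms. Theorems~\ref{t:gap} and~\ref{t:classify} are deduced in Section~\ref{s:small}. The proof of Theorem~\ref{t:gap} uses neither Theorem~\ref{t:abelian} nor Theorem~\ref{t:rider}, while the proof of Theorem~\ref{t:classify} uses Theorem~\ref{t:abelian}(ii) in its last step. Two standard lemmas are proved in the appendix.

Section~\ref{s:ZA} can be read independently. It uses the weights of \cite{Choi} to find the sharp gap for the amenability constant of the central Fourier algebra of a finite group, a problem left open in \cite{Saw}. Some questions are collected in Section~\ref{s:questions}.

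\section{Preliminaries}\label{s:prelim}

\subsection{Notation and standard facts}

All representations are unitary and strongly continuous. We write $\wh G$ for a set of representatives of the irreducible ones, $\triv$ for the trivial representation, and $\ol\pi$ for the conjugate of $\pi$. If $\pi$ is finite-dimensional, $d_\pi$ is its degree and $\chi_\pi$ its character. A \emph{linear character} is a continuous homomorphism into the circle group.

Each representation $\pi$ gives a $*$-homomorphism $\sigma\mapsto\pi(\sigma)=\int\pi(x)\,d\sigma(x)$ on $M(G)$, where $\sigma^*(B)=\ol{\sigma(B^{-1})}$ and the integral is taken weakly. A measure $\sigma$ is central if and only if it is invariant under inner automorphisms. In that case Schur's lemma gives scalars $\wh\sigma(\psi)$ with
\[ \psi(\sigma)=\wh\sigma(\psi)I\qquad(\psi\in\wh G). \]

\begin{lem}\label{l:standard}
Let $\sigma\in M(G)$.
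\begin{enumerate}
\item If $\psi(\sigma)=0$ for all $\psi\in\wh G$, then $\sigma=0$.
\item If $\sigma$ is central and $\sigma=\sigma^*$, then for every representation $\pi$ the spectrum of $\pi(\sigma)$ lies in the closure of $\{\wh\sigma(\psi):\psi\in\wh G\}$.
\end{enumerate}
\end{lem}

We also need the norms of sums of two characters. These values are well known; see \cite[\S1]{MP}.

\begin{lem}\label{l:two}
Let $\lambda_1,\lambda_2$ be distinct linear characters of a compact group $K$, and let $q\le\infty$ be the order of $\lambda_1\ol{\lambda_2}$. Then $(\lambda_1+\lambda_2)m_K$ is an idempotent of norm $N_q$. Moreover,
\[
1=N_2<\frac{1+\sqrt2}{2}=N_4<N_6<\dots<N_\infty<\dots<N_5<N_3=\frac43 .
\]
\end{lem}

\subsection{Reduction to adapted idempotents}

\begin{dfn}
The \emph{support group} of a non-zero measure $\mu\in M(G)$ is the smallest closed subgroup containing $\supp\mu$. We call $\mu$ \emph{adapted} if its support group is $G$.
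\end{dfn}

If $\mu$ is a non-zero central idempotent on $G$, its support group $K$ is normal. Regarded as a measure on $K$, it is an adapted central idempotent with the same norm. So we may always assume that $\mu$ is adapted. This reduction is familiar from the abelian theory~\cite{Rudin}.

\begin{dfn}
Let $\mu$ be a non-zero central idempotent whose support group $K$ is compact. We put
\[
S(\mu)=\{\alpha\in\wh K:\alpha(\mu)=I\},
\qquad
\rk(\mu)=\sum_{\alpha\in S(\mu)}d_\alpha^2 ,
\]
and call $\rk(\mu)$ the \emph{rank} of $\mu$.
\end{dfn}

Since $\wh\mu$ takes only the values $0$ and $1$, Lemma~\ref{l:standard}(i) shows that $S(\mu)$ is non-empty. If the rank is finite, the same lemma and Schur orthogonality give
\begin{equation}\label{eq:density}
\mu=\ol f\,m_K,\qquad\text{where } f=\sum_{\alpha\in S(\mu)}d_\alpha\chi_\alpha .
\end{equation}

\subsection{An auxiliary positive measure}

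Let $\mu$ be a central idempotent on $G$. As $\wh\mu$ is real, Lemma~\ref{l:standard}(i) gives $\mu=\mu^*$. Thus $\pi(\mu)$ is an orthogonal projection for every representation $\pi$. It also follows that $\nu=|\mu|$ is central and satisfies $\nu=\nu^*$. Hence each $\pi(\nu)$ is self-adjoint, and $\wh\nu$ is real.

\begin{dfn}
The \emph{defect} of $\mu$ is the central measure $\rho=\nu*\nu-\nu$.
\end{dfn}

Since $|\mu|=|\mu*\mu|\le|\mu|*|\mu|$, we have
\begin{equation}\label{eq:defect}
\rho\ge0,\qquad \wh\rho(\psi)=\wh\nu(\psi)^2-\wh\nu(\psi)\quad(\psi\in\wh G).
\end{equation}
So $\wh\rho$ is negative wherever $0<\wh\nu<1$. The next section shows that this happens too often for $\rho$ to be positive, unless $\mu$ has large norm or small rank.

\section{Bounds on the rank for idempotents of norm less than $\sqrt2$}\label{s:rank}

\begin{thm}[Upper bound on the rank]\label{t:rank}
Let $\mu$ be a non-zero central idempotent on a locally compact group. Suppose that $c=\norm\mu<\sqrt2$, and put $b=\sqrt{c^2-1}$. Then the support group of $\mu$ is compact, and
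\begin{equation}\label{eq:rank}
\rk(\mu)-1\le\frac{c}{c+1}\cdot\frac{b}{1-b}\,.
\end{equation}
\end{thm}

Throughout this section $\mu$ is an adapted central idempotent on $G$, with defect $\rho$, and
\[ \nu=|\mu|,\qquad c=\norm\mu=\wh\nu(\triv),\qquad b=\sqrt{c^2-1}. \]
We begin by showing that $\triv$ is the only representation at which $\wh\nu$ can be large.

\begin{prop}\label{p:upper}
If $\psi\in\wh G\setminus\{\triv\}$, then $|\wh\nu(\psi)|\le b$.
\end{prop}

\begin{proof}
We claim that there is some $\gamma\in\wh G$ for which
\begin{equation}\label{eq:moves}
(\gamma\otimes\psi)(\mu)\neq\wh\mu(\gamma)I .
\end{equation}
Suppose not. Take a unit vector $\eta$ in the space of $\psi$, and put $u(x)=\ip{\psi(x)\eta}{\eta}$. For each $\gamma\in\wh G$ and all vectors $\zeta,\zeta'$ in the space of $\gamma$,
\[
\ip{\gamma(u\mu)\zeta}{\zeta'}
=\ip{(\gamma\otimes\psi)(\mu)(\zeta\otimes\eta)}{\zeta'\otimes\eta}
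=\ip{\gamma(\mu)\zeta}{\zeta'} .
\]
By Lemma~\ref{l:standard}(i), $u\mu=\mu$. As $u$ is continuous, it equals $1$ on $\supp\mu$, so $\psi(x)\eta=\eta$ for all $x\in\supp\mu$. Since $\mu$ is adapted, $\eta$ is fixed by all of $G$. This contradicts $\psi\ne\triv$ and proves the claim.

Fix $\gamma$ as in \eqref{eq:moves}, and let $\varepsilon=\wh\mu(\gamma)\in\{0,1\}$. The projection $(\gamma\otimes\psi)(\mu)$ is not $\varepsilon I$, so it has a unit eigenvector $\xi$ with eigenvalue $1-\varepsilon$. Writing $U(x)=\gamma(x)\otimes I$ and $V(x)=I\otimes\psi(x)$, we have
\[
\int\ip{U(x)\xi}{\xi}\,d\mu(x)=\varepsilon,
\qquad
\int\ip{U(x)V(x)\xi}{\xi}\,d\mu(x)=1-\varepsilon .
\]
Let $t=\wh\nu(\psi)$ and $s=t/c$. Put $W(x)=I-sV(x)$ if $\varepsilon=1$, and $W(x)=V(x)-sI$ if $\varepsilon=0$. In both cases
\[
\int\ip{U(x)W(x)\xi}{\xi}\,d\mu(x)=1,
\qquad
\norm{W(x)\xi}^2=1+s^2-2s\operatorname{Re}\ip{V(x)\xi}{\xi}.
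\]
Now $\int V\,d\nu=tI$, so the Cauchy--Schwarz inequality yields
\[
1\le\Bigl(\int\norm{W(x)\xi}\,d\nu(x)\Bigr)^2
\le c\int\norm{W(x)\xi}^2\,d\nu(x)
=c\bigl(c(1+s^2)-2st\bigr)=c^2-t^2 .
\]
Hence $t^2\le b^2$.
\end{proof}

Next comes a lower bound, valid on products of representations on which $\mu$ acts as the identity.

\begin{prop}\label{p:lower}
Let $\alpha$ and $\beta$ be representations of $G$, not necessarily irreducible, with $\alpha(\mu)=I$ and $\beta(\mu)=I$. Then
\[ (\alpha\otimes\ol\beta)(\nu)\ge\Bigl(\frac2c-c\Bigr)I . \]
In particular, if $c<\sqrt2$ then $(\alpha\otimes\ol\beta)(\nu)\ge(1-b)I$.
\end{prop}

\begin{proof}
Write $\mu=h\nu$, where $h$ is a Borel function of modulus $1$, and consider the unitary operators
\[
A(x)=h(x)\,\alpha(x)\otimes I,\qquad B(x)=\ol{h(x)}\,I\otimes\ol\beta(x).
\]
Then $A(x)B(x)=(\alpha\otimes\ol\beta)(x)$. The hypothesis on $\alpha$ says that $\int A\,d\nu=I$, and conjugating the hypothesis on $\beta$ gives $\int B\,d\nu=I$.

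Let $\xi$ be a unit vector in the tensor product, and put $v(x)=A(x)^*\xi+B(x)\xi$. Then
\[
\int\ip{v(x)}{\xi}\,d\nu(x)=2,
\qquad
\norm{v(x)}^2=2+2\operatorname{Re}\ip{A(x)B(x)\xi}{\xi}.
\]
By Cauchy--Schwarz, and since $(\alpha\otimes\ol\beta)(\nu)$ is self-adjoint,
\[
4\le c\int\norm{v(x)}^2\,d\nu(x)=2c^2+2c\,\ip{(\alpha\otimes\ol\beta)(\nu)\xi}{\xi}.
\]
This is the first inequality. If $c<\sqrt2$ then $b<1$, and as $c=\sqrt{1+b^2}\le1+b$ we get
\[ \frac2c-c=\frac{(1-b)(1+b)}{c}\ge1-b. \qedhere \]
\end{proof}

\begin{rem}
The bounds $b$ and $2/c-c$ coincide when $c=2/\sqrt3$. This number is the norm of the Schur multiplier $\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$, which Stan~\cite{Stan} and Forrest and Runde~\cite{FR} used to obtain a gap for idempotent multipliers of Fourier algebras. The two propositions play the part of that $2\times2$ test. It is the positivity of the defect which takes us further.
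\end{rem}

\begin{lem}\label{l:compact}
If $c<\sqrt2$, then $G$ is compact.
\end{lem}

\begin{proof}
The range of $\mu$ in the left regular representation is a non-zero closed subspace of $L^2(G)$, and it is invariant because $\mu$ is central. Let $\alpha$ be the corresponding subrepresentation, so that $\alpha(\mu)=I$. Put $\pi=\alpha\otimes\ol\alpha$ and $X=\pi(\nu)$. By Lemma~\ref{l:standard}(ii) and Propositions~\ref{p:upper} and~\ref{p:lower}, the spectrum of $X$ is contained in
\[ \{t: 1-b\le t\le b\}\cup\{c\}. \]

Suppose that $G$ is not compact. The coefficients of $\alpha$ vanish at infinity, hence so do those of $\pi$, and therefore $\pi$ has no non-zero fixed vector. If $c$ belonged to the spectrum of $X$ it would be an isolated point, and so an eigenvalue. A unit eigenvector $\zeta$ would satisfy
\[ \int\norm{\pi(x)\zeta-\zeta}^2\,d\nu(x)=2c-2\ip{X\zeta}{\zeta}=0 . \]
It would then be fixed by $\supp\mu$, and hence by $G$, which is impossible.

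Thus the spectrum of $X$ is a compact subset of $(0,1)$, and $\pi(\rho)=X^2-X$ is negative definite. But for a unit vector $\xi$ in the space of $\alpha$, \eqref{eq:defect} gives
\[
\ip{\pi(\rho)(\xi\otimes\ol\xi)}{\xi\otimes\ol\xi}=\int|\ip{\alpha(x)\xi}{\xi}|^2\,d\rho(x)\ge0 ,
\]
a contradiction.
\end{proof}

We can now form the average described in the introduction; compare the proof of \cite[Proposition 3.3]{Choi}.

\begin{proof}[Proof of Theorem~\ref{t:rank}]
We may assume that $\mu$ is adapted. Then $G$ is compact, by Lemma~\ref{l:compact}. Let $F$ be a finite non-empty subset of $S(\mu)$, and put
\[
f=\sum_{\alpha\in F}d_\alpha\chi_\alpha,
\qquad
n=\sum_{\alpha\in F}d_\alpha^2=f(e)=\int|f|^2\,dm_G .
\]
It is enough to prove \eqref{eq:rank} with $n$ in place of $\rk(\mu)$.

The function $|f|^2$ is the character of a direct sum of representations $\alpha\otimes\ol\beta$ with $\alpha,\beta\in F$. So there is a finite expansion
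\begin{equation}\label{eq:weights}
\frac{|f|^2}{n^2}=\sum_{\psi\in\wh G}w_\psi\frac{\chi_\psi}{d_\psi},\qquad w_\psi\ge0 .
\end{equation}
Evaluating at $e$ shows that the weights $w_\psi$ sum to $1$, and integrating against $m_G$ shows that $w_\triv=1/n$.

If $\psi\neq\triv$ and $w_\psi>0$, then $\psi$ is contained in one of these representations $\alpha\otimes\ol\beta$. Propositions~\ref{p:upper} and~\ref{p:lower} therefore give
\begin{equation}\label{eq:window}
1-b\le\wh\nu(\psi)\le b .
\end{equation}
When $c=1$ we have $b=0$, so no such $\psi$ exists. Then $w_\triv=1$ and $n=1$, as required.

Now let $c>1$, so that $0<b<1$. From \eqref{eq:defect} and \eqref{eq:window} we get $\wh\rho(\psi)\le-b(1-b)$ for each $\psi\neq\triv$ with $w_\psi>0$. We integrate \eqref{eq:weights} against the positive measure $\rho$ and split off the trivial representation:
\[
0\le w_\triv\,\wh\rho(\triv)+\sum_{\psi\ne\triv}w_\psi\,\wh\rho(\psi)
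\le\frac{c^2-c}{n}-\Bigl(1-\frac1n\Bigr)b(1-b).
\]
Since $c-1=b^2/(c+1)$, this rearranges to
\[
n-1\le\frac{c(c-1)}{b(1-b)}=\frac{c}{c+1}\cdot\frac{b}{1-b}\,. \qedhere
\]
\end{proof}

\section{Idempotents of norm at most $4/3$}\label{s:small}

\subsection{The gap}

The right-hand side of \eqref{eq:rank} increases with $c$. For $c$ near Saeki's constant it is small enough to leave only ranks $1$ and $2$.

\begin{proof}[Proof of Theorem~\ref{t:gap}]
Since $(1+\sqrt2)/2<5/4$, we may assume that $1<\norm\mu\le5/4$. In the notation of Theorem~\ref{t:rank} we then have $b\le3/4$. So the support group $K$ is compact, and
\[ \rk(\mu)\le1+\frac59\cdot3<3 . \]
Thus $S(\mu)$ consists of one or two linear characters. By \eqref{eq:density}, a single character would give $\norm\mu=1$. Hence $\mu=(\lambda_1+\lambda_2)m_K$ with $\lambda_1\ne\lambda_2$. By Lemma~\ref{l:two} its norm is one of the numbers $N_q$, and the least of these exceeding $1$ is $(1+\sqrt2)/2$.
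\end{proof}

\subsection{The classification}

At norm $4/3$, Theorem~\ref{t:rank} leaves room for one representation of degree $2$. We exclude it by a direct calculation, for which the next lemma prepares.

\begin{lem}\label{l:no-linear}
Let $\mu$ be an adapted central idempotent on a compact group $K$, with $\norm\mu<3/2$, and let $\alpha\in S(\mu)$. Then $\alpha\otimes\ol\alpha$ contains no non-trivial linear character.
\end{lem}

\begin{proof}
Suppose that it contains a linear character $\theta\ne\triv$, and let $N=\ker\theta$. The irreducible characters $\theta\chi_\alpha$ and $\chi_\alpha$ are not orthogonal, so they are equal. Hence $\chi_\alpha$ vanishes off $N$, and
\[ 1=\int_K\frac{\chi_\alpha}{d_\alpha}\,d\mu\le|\mu|(N). \]
The measure $\theta\mu$ is also a central idempotent, and it differs from $\mu$ because $\mu$ is adapted. By Lemma~\ref{l:standard}(i), the transforms of these two measures differ by $\pm1$ at some point of $\wh K$. Therefore
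\[ 1\le\norm{\mu-\theta\mu}\le2\,|\mu|(K\setminus N). \]
Together these inequalities give $\norm\mu\ge3/2$, contrary to hypothesis.
\end{proof}

\begin{prop}\label{p:linear}
Let $\mu$ be a non-zero central idempotent on a locally compact group, with $\norm\mu\le4/3$. Then its support group $K$ is compact, and $\mu=(\lambda_1+\dots+\lambda_n)m_K$ for distinct linear characters $\lambda_1,\dots,\lambda_n$ of $K$.
\end{prop}

\begin{proof}
We apply Theorem~\ref{t:rank}, with $b\le\sqrt7/3<8/9$. It shows that $K$ is compact and that $n=\rk(\mu)$ satisfies
\[ n\le1+\frac47\cdot8<6 . \]
By \eqref{eq:density}, it remains to show that all members of $S(\mu)$ have degree $1$.

Suppose not. As $n\le5$, either $S(\mu)=\{\alpha\}$ or $S(\mu)=\{\alpha,\lambda\}$, where $d_\alpha=2$ and $\lambda$ is linear. Write $\alpha\otimes\ol\alpha=\triv\oplus\psi$, where $d_\psi=3$. By Schur's lemma and Lemma~\ref{l:no-linear}, $\psi$ has no constituent of degree $1$, so it is irreducible.

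Let $f$ be as in \eqref{eq:density}. H\"older's inequality on $(K,m_K)$ gives
\begin{equation}\label{eq:holder}
n^3=\Bigl(\int|f|^2\Bigr)^3\le\Bigl(\int|f|\Bigr)^2\int|f|^4=\norm\mu^2\int|f|^4 .
\end{equation}
If $S(\mu)=\{\alpha\}$, then $n=4$ and $|f|^2=4+4\chi_\psi$. So $\int|f|^4=32$, and \eqref{eq:holder} gives $\norm\mu^2\ge2$.

If $S(\mu)=\{\alpha,\lambda\}$, then $n=5$ and
\[ |f|^2=5+4\chi_\psi+2\,\ol\lambda\chi_\alpha+2\,\lambda\ol{\chi_\alpha}\,. \]
Here $\ol\lambda\chi_\alpha$ and $\lambda\ol{\chi_\alpha}$ are irreducible characters of degree $2$, possibly equal. By orthogonality $\int|f|^4\le25+16+16=57$, and \eqref{eq:holder} gives $\norm\mu^2\ge125/57>2$.

Both cases contradict $\norm\mu^2\le16/9$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:classify}]
If $K$ is compact and normal, then $m_K$ is invariant under conjugation by $G$. Distinct linear characters are linearly independent. So if $\lambda_1,\dots,\lambda_n$ are distinct, the idempotent $(\lambda_1+\dots+\lambda_n)m_K$ is central exactly when the set $\{\lambda_1,\dots,\lambda_n\}$ is $G$-invariant. Together with Lemma~\ref{l:two}, this shows that the listed measures are central idempotents with the stated norms, all less than $4/3$.

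Conversely, let $\mu$ be a non-zero central idempotent with $\norm\mu<4/3$, and write $\mu=(\lambda_1+\dots+\lambda_n)m_K$ as in Proposition~\ref{p:linear}. If $\norm\mu=1$, then $n=1$ by Theorem~\ref{t:rank}, and we are in case (i).

Otherwise, let $Q$ be the quotient of $K$ by the closure of its commutator subgroup, and regard the $\lambda_j$ as characters of $Q$. The image of $\mu$ in $M(Q)$ is the idempotent $(\lambda_1+\dots+\lambda_n)m_Q$. It has the same norm as $\mu$, so Theorem~\ref{t:abelian}(ii) expresses it as $(\gamma_1+\gamma_2)m_H$ for a closed subgroup $H\le Q$ and distinct characters $\gamma_1,\gamma_2$ of $H$. The continuous function $\sum_j\lambda_j$ must vanish off $H$, so $\mu$ is supported on the preimage of $H$. As $K$ is the support group of $\mu$, this forces $H=Q$, and hence $n=2$. Finally, $q\ge4$ because $N_2=1$ and $N_3=4/3$.
\end{proof}

\subsection{Irreducible characters and some examples}

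Applied to a minimal central idempotent, Theorem~\ref{t:classify} becomes a statement about the mean modulus of a character.

\begin{cor}\label{c:character}
Let $\chi$ be an irreducible character of degree $d$ of a compact group $G$, and suppose that $d\int|\chi|\,dm_G<4/3$. Then $\chi$ vanishes outside an open normal subgroup $K$, on which it equals $d\lambda$ or $\frac d2(\lambda_1+\lambda_2)$, with linear characters as in Theorem~\ref{t:classify}.
\end{cor}

\begin{proof}
Apply Theorem~\ref{t:classify} to $d\chi m_G$. The resulting subgroup $K$ has positive Haar measure, so it is open, and $m_K$ is a multiple of the restriction of $m_G$. By continuity, $\chi$ vanishes off $K$ and is proportional to $\lambda$ or to $\lambda_1+\lambda_2$ on $K$. Evaluating at $e$ gives the constant.
\end{proof}

\begin{eg}[Dihedral groups]\label{eg:dihedral}
Let $G$ be dihedral of order $4q$, where $q\ge2$. Let $K$ be its rotation subgroup and $\lambda$ a faithful character of $K$. The character $\chi$ induced from $\lambda$ is irreducible of degree $2$, and
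\[ 2\chi m_G=(\lambda+\ol\lambda)m_K . \]
Since $\lambda^2$ has order $q$, this idempotent has norm $N_q$. Taking $q=4$ gives equality in Theorem~\ref{t:gap}. The same construction in ${\rm O}(2)$ gives $N_\infty$.
\end{eg}

\begin{eg}[The endpoint]\label{eg:endpoint}
Saeki~\cite{Saeki2} observed that the description by two characters fails at norm $4/3$. For example, let $\lambda$ be a faithful character of the cyclic group $C_6$. The values of $|1+\lambda+\lambda^2|$ are $3,2,0,1,0,2$. So $(1+\lambda+\lambda^2)m_{C_6}$ is adapted, with rank $3$ and norm $4/3$.
\end{eg}

\begin{eg}[An idempotent not built from linear characters]\label{eg:octahedral}
Let $G\subset{\rm SU}(2)$ be the binary octahedral group, of order $48$, and let $\chi$ be its natural character. Then $|\chi|$ equals $2$ at two elements, $\sqrt2$ at twelve, $1$ at sixteen, and $0$ elsewhere. The idempotent $2\chi m_G$ is adapted, since its support has $30$ elements. Its norm is $(5+3\sqrt2)/6=1.540\ldots$, so Proposition~\ref{p:linear} cannot be extended to this value.
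\end{eg}

\section{A sharp lower bound for central Fourier algebras}\label{s:ZA}

In this section $G$ is finite, with irreducible characters $\Irr(G)$, conjugacy classes $\Conj(G)$ and centre $Z(G)$. The \emph{central Fourier algebra} ${\rm ZA}(G)$ consists of the class functions on $G$, with pointwise product and the norm of the Fourier algebra. Its amenability constant is the norm of an idempotent in ${\rm ZA}(G\times G)$. Alaghmandan and Spronk~\cite{AlSp} showed that this constant equals
\begin{equation}\label{eq:AMZA}
\AMZA(G)=\sum_{\chi,\phi\in\Irr(G)}|M_{\chi,\phi}|,
\qquad
M_{\chi,\phi}=\frac{\chi(e)\phi(e)}{|G|^2}\sum_{C\in\Conj(G)}|C|^2\chi(C)\ol{\phi(C)},
\end{equation}
and that it is at least $2/\sqrt3$ when $G$ is non-abelian.

Sawatzky~\cite{Saw} reported computational evidence that the sharp bound is $7/4$. He obtained this bound under a hypothesis of monotonicity with respect to quotients, but also found a group of order $192$ for which monotonicity fails. He further asked which groups attain $7/4$. The next theorem settles both points. We write $\cp(G)=|\Conj(G)|/|G|$ for the commuting probability.

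\begin{thm}\label{t:ZA}
For every finite group $G$,
\[ \AMZA(G)\ge3-2\cp(G)\ge2-\frac1{|G:Z(G)|}\,. \]
If $G$ is non-abelian then $\AMZA(G)\ge7/4$, with equality if and only if $|G:Z(G)|=4$.
\end{thm}

\begin{proof}
Following \cite[\S3]{Choi}, put $A_{\chi,C}=|G|^{-1}|C|\,|\chi(C)|^2$. This matrix is doubly stochastic, by Schur orthogonality. The diagonal entries of $M$ are non-negative, and their sum is the minorant
\[ \ASS(G)=\sum_{\chi,C}|C|\,A_{\chi,C}A_{\chi,e} \]
studied in \cite{AzSaSp,Choi}. The weights $A_{\chi,C}A_{\chi,e}$ sum to $1$, and $A_{\chi,e}\ge|G|^{-1}$. Therefore
\begin{equation}\label{eq:ass}
\ASS(G)-1=\sum_{C}(|C|-1)\sum_\chi A_{\chi,C}A_{\chi,e}
\ge\frac1{|G|}\sum_C(|C|-1)=1-\cp(G).
\end{equation}

Next, since $\sum_\chi\chi(e)\chi$ is the regular character,
\[
\sum_{\chi,\phi}M_{\chi,\phi}=\frac1{|G|^2}\sum_C|C|^2\Bigl|\sum_\chi\chi(e)\chi(C)\Bigr|^2=1 .
\]
So the off-diagonal entries of $M$ sum to $1-\ASS(G)$, and
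\begin{equation}\label{eq:double}
\AMZA(G)\ge\sum_\chi M_{\chi,\chi}-\sum_{\chi\ne\phi}M_{\chi,\phi}=2\ASS(G)-1 .
\end{equation}
Finally, non-central classes have at least two elements. This gives the familiar estimate (cf.~\cite{Gus})
\begin{equation}\label{eq:cp}
2\cp(G)\le1+|G:Z(G)|^{-1}.
\end{equation}
The inequalities in the theorem follow from \eqref{eq:ass}, \eqref{eq:double} and \eqref{eq:cp}. If $G$ is non-abelian, then $G/Z(G)$ is not cyclic and so has order at least $4$. Hence $\AMZA(G)\ge7/4$, and equality forces $|G:Z(G)|=4$.

Conversely, suppose that $|G:Z(G)|=4$. Every non-central class then has size $2$, so \eqref{eq:cp} is an equality. On $Z(G)$, each $\chi\in\Irr(G)$ is $\chi(e)$ times a linear character. If $\chi(e)\ge2$, it follows that $\sum_{z\in Z(G)}|\chi(z)|^2\ge|G|$, so $\chi$ vanishes off $Z(G)$. Thus \eqref{eq:ass} is an equality. For $\chi\ne\phi$ we have
\[
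\sum_C|C|^2\chi(C)\ol{\phi(C)}
=2\sum_{x\in G}\chi(x)\ol{\phi(x)}-\sum_{z\in Z(G)}\chi(z)\ol{\phi(z)}\le0 ,
\]
because the first sum on the right is $0$ and the second is $0$ or $|Z(G)|\chi(e)\phi(e)$. So \eqref{eq:double} is an equality too, and $\AMZA(G)=7/4$.
\end{proof}

\begin{rem}
The proof shows that the least value of $\ASS(G)$ over finite non-abelian groups is $11/8$. It was asked in \cite[\S6]{Choi} whether this infimum exceeds $1$.
\end{rem}

\section{Questions for further work}\label{s:questions}

Let $c_0$ be the infimum of the norms of those adapted central idempotents $\mu$ on compact groups for which $S(\mu)$ contains a representation of degree greater than $1$. Proposition~\ref{p:linear} and Example~\ref{eg:octahedral} give $4/3\le c_0\le(5+3\sqrt2)/6$.

\begin{qn}
Is $c_0=(5+3\sqrt2)/6$?
\end{qn}

The proof of Theorem~\ref{t:rank} stops at $\sqrt2$, where the interval in \eqref{eq:window} becomes $[0,1]$. Some restriction is necessary: on a group $G$ of finite order $k\ge2$, the idempotent $\delta_e-m_G$ has rank $k-1$ and norm $2-2/k$.

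\begin{qn}
For each fixed $c<2$, is there a bound on the rank of central idempotents of norm at most $c$ on compact groups?
\end{qn}

\appendix
\section{The proofs of Lemma~\ref{l:standard} and Lemma~\ref{l:two}}

\begin{proof}[Proof of Lemma~\ref{l:standard}]
Let $\pi$ be a representation of $G$. The norm of $C^*(G)$ is determined by its irreducible representations, so
\begin{equation}\label{eq:dominate}
\norm{\pi(\tau)}\le\sup_{\psi\in\wh G}\norm{\psi(\tau)}
\end{equation}
for all $\tau\in L^1(G)$. Now let $\tau\in M(G)$, and let $(e_i)$ be an approximate identity of norm $1$ in $L^1(G)$. Then $\tau*e_i\in L^1(G)$, the operators $\pi(\tau*e_i)$ converge strongly to $\pi(\tau)$, and $\norm{\psi(\tau*e_i)}\le\norm{\psi(\tau)}$. So \eqref{eq:dominate} holds on all of $M(G)$.

Part (i) follows on taking $\pi$ to be the left regular representation, which is injective on $M(G)$.

For (ii), let $\Sigma\subset\mathbb R$ be the closure of the range of $\wh\sigma$. Applying \eqref{eq:dominate} to $\tau=p(\sigma)$ gives $\norm{p(\pi(\sigma))}\le\sup_\Sigma|p|$ for every polynomial $p$. If $t$ lies in the spectrum of the self-adjoint operator $\pi(\sigma)$, then $t$ is real and $|p(t)|\le\sup_\Sigma|p|$ for all $p$. By the Weierstrass approximation theorem, $t\in\Sigma$.
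\end{proof}

\begin{proof}[Proof of Lemma~\ref{l:two}]
The measure is idempotent by orthogonality of characters. The map $\lambda_1\ol{\lambda_2}$ carries $m_K$ to the Haar measure of its image. This image is the group of $q$th roots of unity if $q$ is finite, and the whole circle otherwise. So the norm is the mean of $|1+z|$ over that group, which for $q=\infty$ is $4/\pi$.

For finite $q$, put $r=\lfloor(q-1)/2\rfloor$. The mean is then
\[
\frac2q\sum_{j=-r}^{r}\cos\frac{\pi j}{q}
=\frac2q\cdot\frac{\sin\bigl((2r+1)\pi/2q\bigr)}{\sin(\pi/2q)}=N_q .
\]
With $x=\pi/2q$, we have $N_q=\frac4\pi\,x\cot x$ for even $q$ and $N_q=\frac4\pi\,x/\sin x$ for odd $q$. On $(0,\pi/2)$ the function $x\cot x$ is strictly decreasing and $x/\sin x$ is strictly increasing, and both tend to $1$ as $x\to0$. This gives the ordering. The values of $N_2$, $N_3$ and $N_4$ follow by substitution.
\end{proof}

\end{document}
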